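\documentclass{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\HP}{\mathbb HP}
\newcommand{\OP}{\mathbb OP}
\newcommand{\V}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{con}{Convention}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The symmetrised Tanno equation]{The symmetrised Tanno equation in arbitrary signature and compact rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorova and Rosemann proved that a closed pseudo-K\"ahler manifold carrying a non-constant solution of the Tanno equation is covered, up to scale, by complex projective space. We drop the K\"ahler structure and keep only the totally symmetric part of the equation, namely $f'''+4c\,g(\dot\gamma,\dot\gamma)f'=0$ along all geodesics $\gamma$. For $c\neq0$ we list all closed pseudo-Riemannian manifolds with a non-constant solution: the metric $cg$ is positive definite, and the universal cover is a compact rank one symmetric space. As an application we settle the equality case of Ros's eigenvalue estimate for manifolds all of whose geodesics are closed.
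\end{abstract}

\maketitle

\section{Introduction}

\subsection{The symmetrised equation and main result}
Let $(M,g)$ be a smooth, connected pseudo-Riemannian manifold of dimension $n\ge2$. Indices after a comma denote covariant derivatives for the Levi-Civita connection, and round brackets denote symmetrisation. If $g$ is K\"ahler, with complex structure $J$ and K\"ahler form $J_{ij}$, the \emph{Tanno equation} is
\begin{equation}\label{eq:tanno}
f_{,ijk}+c\,(2f_{,k}g_{ij}+f_{,i}g_{jk}+f_{,j}g_{ik}-\bar f_{,i}J_{jk}-\bar f_{,j}J_{ik})=0,
\end{equation}
where $\bar f_{,i}=J^\alpha_if_{,\alpha}$ and $c$ is a constant. Fedorova and Rosemann \cite{FR} showed that a non-constant solution on a closed manifold forces $c\ne0$ and forces $(M,cg)$ to be finitely covered by complex projective space of holomorphic sectional curvature $4$.

We study the totally symmetric part of \eqref{eq:tanno},
\begin{equation}\label{eq:sym}
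f_{,(ijk)}+4c\,g_{(ij}f_{,k)}=0 .
\end{equation}
It does not involve $J$, so it makes sense for every metric. It says that the restriction of $f$ to each affinely parametrised geodesic $\gamma$ satisfies
\begin{equation}\label{eq:ode}
f'''+4c\,g(\dot\gamma,\dot\gamma)\,f'=0 .
\end{equation}

We write $S^n(\kappa)$ for the round sphere of curvature $\kappa$. The projective spaces $\CP^m$, $\HP^m$ and the Cayley plane $\OP^2$ carry their symmetric metrics with maximal sectional curvature $4$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\geq2$ and let $c\neq0$. Assume that $M$ is closed, or that $cg$ is positive definite and complete. Then \eqref{eq:sym} has a non-constant solution if and only if $(M,cg)$ is isometric to one of the following Riemannian manifolds:
\begin{enumerate}
\item[(a)] $S^n(1)/\Gamma$, where the finite, possibly trivial, group $\Gamma\subset O(n+1)$ acts freely on the sphere and reducibly on $\R^{n+1}$;
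\item[(b)] $S^n(4)$, $\CP^m$ or $\HP^m$ with $m\geq2$, or $\OP^2$;
\item[(c)] the quotient of $\CP^m$, $m\geq3$ odd, by a fixed point free antiholomorphic isometric involution.
\end{enumerate}
\end{thm}

In the closed case nothing is assumed about the signature or about geodesic completeness. For K\"ahler metrics we obtain the conclusion of \cite{FR} from the weaker equation.

\begin{cor}\label{cor:kahler}
If a closed, connected pseudo-K\"ahler manifold $(M,g,J)$ of real dimension $2m\geq4$ admits a non-constant solution of \eqref{eq:sym} with $c\neq0$, then $(M,cg,J)$ is holomorphically isometric to $\CP^m$.
\end{cor}

\begin{rem}\label{rem:T}
Let $T_{ijk}$ be any tensor with $T_{(ijk)}=0$, possibly depending on $f$, and consider
\begin{equation}\label{eq:T}
f_{,ijk}+c\,(2f_{,k}g_{ij}+f_{,i}g_{jk}+f_{,j}g_{ik}+T_{ijk})=0 .
\end{equation}
This includes \eqref{eq:tanno} and its almost Hermitian, para-K\"ahler and quaternionic analogues. On a closed manifold, \eqref{eq:T} with $c=0$ has only constant solutions, by Theorem \ref{thm:zero}(i) below. So a non-constant solution implies that $c\ne0$ and that $(M,cg)$ is in our list. This recovers the whole main theorem of \cite{FR}. In dimension two one adds that the trace of \eqref{eq:tanno} with $c=1$ produces the Laplace eigenvalue $8$, which does not occur on $S^2(1)$.
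\end{rem}

\begin{rem}
There is no local rigidity. For arbitrary metrics $g_0,g_1$, the function $\sin^2r$ solves \eqref{eq:sym} with $c=1$ for $dr^2+\sin^2r\,g_0+\cos^2r\,g_1$; see Lemma \ref{lem:form}. In indefinite signature completeness cannot replace closedness, as quadratic forms on pseudo-spheres show.
\end{rem}

\subsection{Earlier work and the question of Ros}
For $T=0$, equation \eqref{eq:T} is the Gallot--Tanno equation. Like \eqref{eq:tanno}, it goes back to Obata \cite{Ob}. For complete Riemannian metrics and $c>0$, the corresponding rigidity theorems are due to Gallot \cite{Ga} and Tanno \cite{Ta}; see also Blair \cite{Bl} and, for quaternionic projective space, Maeda \cite{Ma}. On closed manifolds of arbitrary signature, the case $T=0$ was settled by Matveev and Mounoud \cite{MM} and the K\"ahler case in \cite{FR,FKMR}. For the later use of these results in projective and c-projective geometry see \cite{BMR,CEMN}. Through the Ricci identity, the Tanno and Gallot--Tanno equations prescribe the curvature components $R(\cdot,\cdot)\nabla f$. Symmetrisation discards exactly this information.

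Equation \eqref{eq:ode} itself occurs in spectral geometry. Ros \cite{Ros} proved that if all unit speed geodesics of a Riemannian manifold are $2\pi$-periodic and $\mathrm{Ric}\geq\kappa g$, then the first positive eigenvalue of the Laplacian satisfies
\begin{equation}\label{eq:ros}
\lambda_1\geq\tfrac13(2\kappa+n+2).
\end{equation}
In the case of equality the first eigenfunctions solve \eqref{eq:ode} with $c=\frac14$. Equality holds on the compact rank one symmetric spaces, and Ros asked what it implies in general.

The closest earlier work we know of is that of Ranjan and Santhanam \cite{RS1} on this question; see also \cite{RS2}. They determined the cohomology of $M$ in the equality case. They proved isometry with the model when the model is a sphere or a real projective space. For the other models they needed a first eigenfunction without saddle points. Theorem \ref{thm:main} does not assume closed geodesics, a Ricci bound, an eigenvalue equation or the absence of saddle points, and it gives the complete answer.

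\begin{cor}\label{cor:ros}
Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $n\ge2$ with $\mathrm{Ric}\geq\kappa g$, all of whose unit speed geodesics are $2\pi$-periodic. If equality holds in \eqref{eq:ros}, then $M$ is finitely covered by a compact rank one symmetric space. If moreover $2\pi$ is the least period of every geodesic, then $M$ is itself such a space.
\end{cor}

Several ideas in the proof come from earlier papers. The use of the cone is from \cite{Ga,MM}. Up to a constant factor our product of solutions is the one in \cite{FR}, and the passage to an idempotent follows \cite{FR,MM}. Jordan algebras under the product $g(\nabla F,\nabla G)$ appear, for quadratic polynomials on Euclidean space, in Mendes and Radeschi \cite{MR}. The study of two dual submanifolds through Riemannian submersions of spheres is modelled on Gromoll and Grove \cite{GG1}, and is also used in \cite{RS1}. The main new points are that the solutions of the weak equation still form an algebra (Lemma \ref{lem:jordan}), and that an idempotent splits the dual metric into Poisson commuting parts (Lemma \ref{lem:form}).

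\subsection{Organisation of the paper}
Section \ref{sec:zero} deals with $c=0$. The solutions then form a Jordan algebra, and on a closed manifold they are constant if the metric is real-analytic, definite or Lorentzian. In Section \ref{sec:jordan} we transfer the algebra structure to $c=1$ and find an idempotent. We use it in Section \ref{sec:pos} to determine the signature, and in Section \ref{sec:cross} to identify the universal cover. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:proof}.

\section{The case $c=0$}\label{sec:zero}

Let $\V_c(M)$ be the space of solutions of \eqref{eq:sym}. On $T^*M$, with canonical coordinates $(x^i,\xi_i)$, put
$$\{A,B\}=\frac{\partial A}{\partial\xi_i}\frac{\partial B}{\partial x^i}-\frac{\partial A}{\partial x^i}\frac{\partial B}{\partial\xi_i},\qquad E=g^{ij}\xi_i\xi_j,\qquad X=\tfrac12\{E,\cdot\}.$$
The vector field $X$ generates the geodesic flow and is a derivation of the bracket. We regard functions on $M$ as functions on $T^*M$. Then $f\in\V_c(M)$ if and only if
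\begin{equation}\label{eq:X}
X^3f+4cE\,Xf=0 .
\end{equation}

\begin{lem}\label{lem:jet}
For any $c$, a solution whose $2$-jet vanishes at one point is zero. In particular, $\V_c(M)$ is finite-dimensional.
\end{lem}

\begin{proof}
By \eqref{eq:ode} the solution vanishes along all geodesics from that point, hence near it. So the set where the $2$-jet vanishes is open and closed.
\end{proof}

A \emph{Jordan algebra} is a commutative algebra in which multiplication by any element commutes with multiplication by its square. We use the classical fact that in a real Jordan algebra the subalgebra generated by one element is associative \cite[Chapter I]{Ja}.

\begin{lem}\label{lem:jordan}
On any pseudo-Riemannian manifold, $\V_0(M)$ is a Jordan algebra with the product $F\bullet G=g(\nabla F,\nabla G)$.
\end{lem}

\begin{proof}
For $F,G\in\V_0(M)$ write $F_k=X^kF$ and $G_k=X^kG$. These vanish for $k\geq3$. Since $F_1(\xi)=\xi(\nabla F)$, we have
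$$\{F_0,G_0\}=0,\qquad\{F_1,G_0\}=F\bullet G,\qquad\{F_1,G_1\}(\xi)=\xi([\nabla F,\nabla G]).$$
By the Leibniz rule, $0=X^4\{F_0,G_0\}=6\{F_2,G_2\}$. Hence $X^3\{F_1,G_0\}=3\{F_2,G_2\}=0$, that is, $F\bullet G\in\V_0(M)$.

The Jordan identity follows as in the Tits--Kantor--Koecher construction. Let $Q=F\bullet F=\{F_1,F_0\}$. Then $Q_1=\{F_2,F_0\}$ and $Q_2=\{F_2,F_1\}$, and the Jacobi identity gives
$$\{F_1,Q_1\}=\{\{F_1,F_2\},F_0\}+\{F_2,\{F_1,F_0\}\}=\{F_0,Q_2\}+\{F_2,Q_0\}.$$
Since $X^2\{F_0,Q_0\}=0$, the right-hand side equals $-2\{F_1,Q_1\}$. So $\{F_1,Q_1\}=0$, that is, $[\nabla F,\nabla Q]=0$. Applying this to $G$ yields $F\bullet(Q\bullet G)=Q\bullet(F\bullet G)$.
\end{proof}

The next result complements Theorem \ref{thm:main} and is not used in its proof.

\begin{thm}\label{thm:zero}
Let $M$ be closed and connected, and let $f\in\V_0(M)$. Then $f$ is constant in each of the following cases:
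\begin{enumerate}
\item[(i)] $f_{,ijk}=0$;
\item[(ii)] $g$ is real-analytic;
\item[(iii)] $g$ or $-g$ is Riemannian or Lorentzian.
\end{enumerate}
\end{thm}

\begin{proof}
(i) This is known \cite{MM,FR}. The Hessian is parallel, non-negative at a minimum and non-positive at a maximum, hence zero. Then $df$ is parallel and has a zero.

For the other parts suppose that $f$ is not constant. Identify $TM$ with $T^*M$, and let $K$ be the Hessian of $f$. For every $w\in\R$, the function $I_w=2(f-w)X^2f-(Xf)^2$ satisfies $XI_w=0$.

(ii) In normal coordinates $f$ is a quadratic polynomial, so $f$ is analytic. Let $p$ be a critical point and $w=f(p)$. The differential of $I_w$ vanishes at all points of $T_pM$. By invariance it vanishes at $e=\dot\gamma(1)$ for each geodesic $\gamma$ with $\gamma(0)=p$. Differentiating along the fibre at $x=\gamma(1)$ gives
$$2(f(x)-w)K(e,\cdot)=df(e)\,df .$$
Also $f(\gamma(t))-w=t^2(f(x)-w)$, so $df(e)=2(f(x)-w)$. If $f(x)\neq w$, it follows that $(1,-e)$ lies in the kernel of the symmetric form
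$$L_w=\begin{pmatrix}2(f-w)&df\\ df&K\end{pmatrix}\quad\text{on }\R\oplus T_xM,$$
and so $\rank L_w=\rank K$ at $x$. Let $k$ be the maximal rank of $K$ on $M$. Then $\rank L_w\leq k$ on a non-empty open set, and by analyticity everywhere.

Fix a $k$-dimensional subspace $W$ of some tangent space on which $K$ is non-degenerate. The determinant of $L_w$ on $\R\oplus W$ is a polynomial of degree exactly one in $w$, and every critical value of $f$ is a root of it. Thus $\min f=\max f$, a contradiction.

(iii) An idempotent $u=g(\nabla u,\nabla u)$ of $\V_0(M)$ vanishes at its extrema, so it is zero. The finite-dimensional associative algebra generated by $f$ is therefore nilpotent. Replace $f$ by its highest non-constant power. Then $g(\nabla f,\nabla f)$ is constant, hence zero. We may assume that $f$ attains the minimum value $0$ at $p$.

Differentiating $g(\nabla f,\nabla f)=0$ twice at $p$ shows that the endomorphism corresponding to $K_p$ has totally null image. So $\rank K_p\leq1$, and $K_p\ne0$ by Lemma \ref{lem:jet}. In normal coordinates, therefore, $f=\ell^2$ with $\ell\ne0$ linear.

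Now $I_0$ vanishes over the hypersurface $\ell=0$, hence on the open set of vectors whose geodesics cross it transversally. Being polynomial on the fibres, $I_0$ vanishes over an open subset of $M$. If it vanishes over an open part of a convex neighbourhood $B$, then for each $x\in B$ it vanishes on an open subset of $T_xM$, and so it vanishes over $B$. Hence $I_0\equiv0$. At a maximum point $q$ this gives $K_q=0$, and Lemma \ref{lem:jet} shows that $f$ is constant.
\end{proof}

\begin{rem}
We do not know whether $f_{,(ijk)}=0$ can have non-constant solutions on a closed manifold with a non-analytic metric of higher index.
\end{rem}

\section{Solutions with $c=1$ form a Jordan algebra containing an idempotent}\label{sec:jordan}

For $c\neq0$ the metrics $g$ and $cg$ have the same connection, so from now on we take $c=1$. Let $\widehat M=\R_{>0}\times M$ be the cone, with metric $d\rho^2+\rho^2g$.

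\begin{lem}\label{lem:cone}
A function $f$ belongs to $\V_1(M)$ if and only if $\rho^2f\in\V_0(\widehat M)$. The product
$$f*u=fu+\tfrac14g(\nabla f,\nabla u)$$
makes $\V_1(M)$ a Jordan algebra with unit $1$.
\end{lem}

\begin{proof}
On the cone, $\widehat E=\xi_\rho^2+\rho^{-2}E$ and $\widehat X=\xi_\rho\partial_\rho+\rho^{-3}E\,\partial_{\xi_\rho}+\rho^{-2}X$. We compute
\begin{align*}
\widehat X(\rho^2f)&=2\rho\xi_\rho f+Xf,\\
\widehat X^2(\rho^2f)&=2\widehat Ef+2\rho^{-1}\xi_\rho Xf+\rho^{-2}X^2f,\\
\widehat X^3(\rho^2f)&=\rho^{-4}(X^3f+4E\,Xf).
\end{align*}
This proves the first claim. The second follows from Lemma \ref{lem:jordan} and the identity $(\rho^2f)\bullet(\rho^2u)=4\rho^2(f*u)$.
\end{proof}

\begin{lem}\label{lem:idem}
Let $M$ be closed, or let $g$ be positive definite and complete. If $\V_1(M)$ contains a non-constant function, then it contains a non-constant function $f$ with $f*f=f$, that is,
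\begin{equation}\label{eq:idem}
g(\nabla f,\nabla f)=4f(1-f).
\end{equation}
\end{lem}

\begin{proof}
Let $u\in\V_1(M)$ be non-constant. By Lemmas \ref{lem:jet} and \ref{lem:cone}, the unital subalgebra generated by $u$ is isomorphic to $\R[t]/(P)$ for a monic polynomial $P$ of degree at least $2$. It suffices to show that $P$ has two distinct irreducible factors. The Chinese remainder theorem then gives an idempotent other than $0$ and $1$, and such an idempotent is not constant.

At a critical point $p$ of $u$ we have $(u*v)(p)=u(p)v(p)$ for all $v$. By induction $u^{*k}(p)=u(p)^k$, so $P(u(p))=0$. If $M$ is closed, $\min u$ and $\max u$ are thus distinct roots of $P$.

If $g$ is positive definite, then $v*v\geq v^2$ pointwise. So the algebra has no non-zero nilpotents, and $P$ has no repeated factor. Moreover $(u-\alpha)*(u-\alpha)+\beta^2>0$ for $\beta\ne0$, so $P$ is not an irreducible quadratic.
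\end{proof}

\section{A non-constant solution with $c=1$ forces $g$ to be positive definite}\label{sec:pos}

This section proves the following statement. Along the way we obtain the description of $g$ needed in Section \ref{sec:cross}.

\begin{thm}\label{thm:pos}
If $M$ is closed and connected and $\V_1(M)$ contains a non-constant function, then $g$ is positive definite.
\end{thm}

\begin{con}
In this section, $M$ is closed or $g$ is positive definite and complete, and $f\in\V_1(M)$ is a non-constant idempotent.
\end{con}

\subsection{The two critical submanifolds}
By \eqref{eq:idem}, the only possible critical values of $f$ are $0$ and $1$. We have $0\leq f\leq1$: in the closed case because the extreme values are critical, and in the positive definite case directly from \eqref{eq:idem}. So the critical set of $f$ is $M_0\cup M_1$, where $M_i=f^{-1}(i)$. Passing to the idempotent $1-f$ interchanges $M_0$ and $M_1$.

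\begin{lem}\label{lem:crit}
The components of $M_0$ and $M_1$ are non-degenerate submanifolds of positive codimension, and $g$ is positive definite on their normal spaces $\nu_p$.
\end{lem}

\begin{proof}
Let $p\in M_0$, and let $2\Pi$ be the self-adjoint endomorphism corresponding to the Hessian of $f$ at $p$. Differentiating \eqref{eq:idem} twice gives $\Pi^2=\Pi$. So $\Pi$ is the orthogonal projection onto a non-degenerate subspace $\nu_p$, and $\nu_p\neq0$ by Lemma \ref{lem:jet}. As $p$ is a minimum, $g(\Pi v,v)\ge0$ for all $v$. Hence $g$ is positive definite on $\nu_p$.

By \eqref{eq:ode}, $M_0$ contains $\exp_p(v)$ for all small $v\in\ker\Pi$. On the other hand, in normal coordinates at $p$, the set $M_0$ lies in the common zero set of the partial derivatives of $f$ in the directions of $\nu_p$. Near $p$ this zero set is a submanifold of dimension $\dim\ker\Pi$. So near $p$ we have $M_0=\exp_p(\ker\Pi)$.
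\end{proof}

Define $r:M\to[0,\frac\pi2]$ by $f=\sin^2r$. On the open dense set $M'=M\setminus(M_0\cup M_1)$ the function $r$ is smooth, and \eqref{eq:idem} reads $g(\nabla r,\nabla r)=1$. Hence the integral curves of $\nabla r$ are geodesics. We parametrise them by $r$.

\begin{lem}\label{lem:normal}
Each integral curve of $\nabla r$ extends to a geodesic on $[0,\frac\pi2]$ that starts orthogonally to $M_0$, ends orthogonally to $M_1$, and is an integral curve of $\nabla r$ in between. Every unit normal vector of $M_0$ is the initial velocity of such a geodesic, and every unit normal vector of $M_1$ is the final velocity of one.
\end{lem}

\begin{proof}
For $v\in\nu_p$, $p\in M_0$, equation \eqref{eq:ode} gives $f(\exp_pv)=\sin^2|v|$. So $r(\exp_p v)=|v|$ in a tubular neighbourhood of $M_0$. By the Gauss lemma, the integral curves of $\nabla r$ there are exactly the unit speed geodesics leaving $M_0$ orthogonally. The same holds near $M_1$, with the direction reversed. The second assertion therefore follows from the first.

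Let $M$ be closed. The sets $\{\varepsilon\leq r\leq\frac\pi2-\varepsilon\}$ are compact, so each maximal integral curve is defined on $(0,\frac\pi2)$. For small $\varepsilon$, the sets $\{r<\varepsilon\}$ and $\{r>\frac\pi2-\varepsilon\}$ lie in the tubular neighbourhoods. This proves the first assertion.

Let $g$ be positive definite and complete. An integral curve extends to a complete geodesic $\gamma$, and $f(\gamma(t))=\sin^2t$ for all $t$ by \eqref{eq:ode}. The Cauchy--Schwarz inequality gives $\dot\gamma=\nabla r$ on $(0,\frac\pi2)$. At $\gamma(0)\in M_0$ we have $g(\Pi\dot\gamma,\dot\gamma)=1$, so $\dot\gamma(0)$ is normal. The other end is treated in the same way.
\end{proof}

Put $N=\{r=\frac\pi4\}$. For $y\in N$ let $\gamma_y$ be the geodesic of Lemma \ref{lem:normal} through $y$. The smooth map $\Phi(r,y)=\gamma_y(r)$ identifies $(0,\frac\pi2)\times N$ with $M'$, and there
$$g=dr^2+g_r$$
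for a family of non-degenerate metrics $g_r$ on $N$.

The maps $y\mapsto\dot\gamma_y(0)$ and $y\mapsto-\dot\gamma_y(\frac\pi2)$ are diffeomorphisms from $N$ onto the unit normal bundles of $M_0$ and $M_1$; in both cases the inverse is $v\mapsto\exp(\frac\pi4v)$. We obtain two sphere bundles
$$\pi_0=\Phi(0,\cdot):N\to M_0,\qquad\pi_1=\Phi(\tfrac\pi2,\cdot):N\to M_1 .$$
Each fibre is the unit sphere of a Euclidean space $\nu_p$, and we give it the corresponding \emph{round metric}. Let $D_i=\ker d\pi_i\subset TN$.

\subsection{Splitting of the dual metric}
Let $h=h_r$ be the quadratic form on $T^*N$ dual to $g_r$. The next lemma applies to any metric $dr^2+g_r$ on $(0,\frac\pi2)\times N$.

\begin{lem}\label{lem:form}
The function $\sin^2r$ solves \eqref{eq:sym} with $c=1$ if and only if
\begin{equation}\label{eq:split}
h_r=\frac{a_0}{\sin^2r}+\frac{a_1}{\cos^2r},\qquad\{a_0,a_1\}=0,
\end{equation}
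for fibrewise quadratic functions $a_0,a_1$ on $T^*N$ that do not depend on $r$.
\end{lem}

\begin{proof}
Let a prime denote $\partial_r$. We have $E=\xi_r^2+h$ and $X=\xi_r\partial_r-\frac12h'\partial_{\xi_r}+\frac12\{h,\cdot\}$. For $f=\sin^2r$ this gives
$$X^2f+4Ef=2\xi_r^2+k,\qquad\text{where }k=4\sin^2r\;h-\tfrac12\sin2r\;h' .$$
So \eqref{eq:X} becomes $\xi_r(k-2h)'+\frac12\{h,k\}=0$. Equivalently, $(k-2h)'=0$ and $\{h,k\}=0$. Now
$$k-2h=-\frac{(\sin^22r\;h)'}{2\sin2r}.$$
This is independent of $r$ exactly when $\sin^22r\;h$ is an affine function of $\cos2r$, which is the first formula in \eqref{eq:split}. In that case $k-2h=2(a_0-a_1)$, and
$$\{h,k\}=-2\Big(\frac1{\sin^2r}+\frac1{\cos^2r}\Big)\{a_0,a_1\}.\qedhere$$
\end{proof}

The smoothness of $g$ along $M_0$ and $M_1$ determines the two forms.

\begin{lem}\label{lem:limits}
For $i=0,1$ the following hold.
\begin{enumerate}
\item $a_i(\xi)$ is the squared norm of $\xi|_{D_i}$ in the round metric of the fibre of $\pi_i$.
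\item $a_{1-i}(\pi_i^*\eta)$ is the squared $g$-norm of $\eta$, for all $\eta\in T^*M_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry let $i=0$. Fix $y\in N$ and put $p=\pi_0(y)$. Choose a basis $V_\alpha$ of $D_0$ at $y$ that is orthonormal for the round metric, and complete it by vectors $W_\beta$ to a basis of $T_yN$.

As $r\to0$, the vectors $r^{-1}d\Phi(V_\alpha)$ tend to an orthonormal basis of $\nu_p\cap\dot\gamma_y(0)^\perp$. The vectors $d\Phi(W_\beta)$ tend to the basis $d\pi_0(W_\beta)$ of $T_pM_0$. So the Gram matrix $G_r$ of $g_r$ in the basis $(r^{-1}V_\alpha,W_\beta)$ tends to $\operatorname{diag}(\mathbf 1,G)$, where $G$ is the invertible Gram matrix of the $d\pi_0(W_\beta)$.

The number $h_r(\xi)$ is the value of the quadratic form $G_r^{-1}$ on $(r^{-1}\xi(V_\alpha),\xi(W_\beta))$. Therefore $r^2h_r(\xi)\to\sum_\alpha\xi(V_\alpha)^2$, and $h_r(\pi_0^*\eta)$ tends to the squared norm of $\eta$. Comparison with \eqref{eq:split} gives first (1) and then (2).
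\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}
Choose $f$ by Lemma \ref{lem:idem}. By Lemma \ref{lem:limits}(1), the forms $a_0$ and $a_1$ are positive semi-definite. Hence so is $h_r$, and being non-degenerate it is positive definite. Thus $g=dr^2+g_r$ is positive definite on $M'$, and so on the connected manifold $M$.\qed

\section{The universal cover is a compact rank one symmetric space}\label{sec:cross}

\begin{thm}\label{thm:cross}
Let $(M,g)$ be a complete, simply connected Riemannian manifold of dimension $n\geq2$. If $\V_1(M)$ contains a non-constant function, then $M$ is isometric to $S^n(1)$, $S^n(4)$, $\CP^m$, $\HP^m$ or $\OP^2$.
\end{thm}

The proof relies on the classification of Riemannian submersions of spheres.

\begin{thm*}[Gromoll--Grove \cite{GG2}, Wilking \cite{Wi}]
A Riemannian submersion from the unit sphere $S^k$ with connected fibres of dimension $d$, $0<d<k$, is metrically congruent to one of the Hopf fibrations $S^{2m-1}\to\CP^{m-1}$, $S^{4m-1}\to\HP^{m-1}$, $S^{15}\to S^8(4)$. In particular, its fibres are great spheres.
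\end{thm*}

We also recall the metrics of $\CP^m$, $\HP^m$ and $\OP^2$ in polar coordinates about a point (see \cite[Chapter 3]{Be}):
\begin{equation}\label{eq:model}
dr^2+\sin^2r\;g^{\mathrm{hor}}+\sin^2r\cos^2r\;g^{\mathrm{ver}},\qquad0<r<\tfrac\pi2 .
\end{equation}
Here $g^{\mathrm{hor}}+g^{\mathrm{ver}}$ is the splitting of the unit sphere metric given by the corresponding Hopf fibration. For the fibration of $S^{n-1}$ over a point, \eqref{eq:model} is the metric of $S^n(4)$.

Let $M$ be as in Theorem \ref{thm:cross}. We choose a non-constant idempotent $f$ by Lemma \ref{lem:idem} and keep the notation of Section \ref{sec:pos}.

\subsection{The two sphere fibrations}
Let $S$ be a fibre of $\pi_{1-i}$ with its round metric. By Lemma \ref{lem:limits}, pulling back covectors from $M_i$ to $S$ preserves their length. In other words,
\begin{equation}\label{eq:subm}
\pi_i|_S:S\to M_i\quad\text{is a Riemannian submersion onto an open subset of }M_i.
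\end{equation}
In particular $D_0+D_1=TN$. The number $d=\dim(D_0\cap D_1)$ is thus locally constant on $N$, and it is the dimension of the fibres of \eqref{eq:subm}.

\begin{lem}\label{lem:d}
If $d=0$ everywhere, then $M=S^n(1)$. Otherwise $N$, $M_0$ and $M_1$ are connected.
\end{lem}

\begin{proof}
Let $d\equiv0$. Then $(\pi_0,\pi_1):N\to M_0\times M_1$ is a local diffeomorphism, and Lemma \ref{lem:limits} turns \eqref{eq:split} into
$$g=dr^2+\cos^2r\;g_{M_0}+\sin^2r\;g_{M_1}.$$
By \eqref{eq:subm}, $M_0$ and $M_1$ are locally isometric to unit spheres, possibly of dimension $0$ or $1$. So this is locally the metric of $S^n(1)$, written as a join. By density $g$ has constant curvature $1$ on $M$.

Now let $d\geq1$ on a component $N'$ of $N$. The fibres of $\pi_0$ and $\pi_1$ through points of $N'$ are spheres of positive dimension, so they lie in $N'$. Hence $N'$ and $N\setminus N'$ are unions of fibres of both fibrations. The sets $\Phi([0,\frac\pi2]\times N')$ and $\Phi([0,\frac\pi2]\times(N\setminus N'))$ are then open and disjoint, and they cover $M$. So $N=N'$, and $M_i=\pi_i(N)$ is connected.
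\end{proof}

\subsection{There is an idempotent vanishing at a single point}

\begin{lem}\label{lem:point}
If $M\neq S^n(1)$, then $f$ can be chosen so that $M_0$ is a point.
\end{lem}

\begin{proof}
By Lemma \ref{lem:d}, $d\geq1$ and $M_0$ is connected. Suppose that $\dim M_0>0$. The fibres of $\pi_1$ have dimension $d+\dim M_0\geq2$, so $M_1$ has codimension at least $3$. Hence $M\setminus M_1$ is simply connected. The normal exponential map identifies $M\setminus M_1$ with an open disc bundle, with projection $\mathrm{pr}:M\setminus M_1\to M_0$. So $M_0$ is simply connected as well.

For $q\in M_1$ let $S_q\subset\nu_q$ be the fibre of $\pi_1$. As $S_q$ is compact, the submersion $\pi_0:S_q\to M_0$ is a surjective fibre bundle. Its fibres are connected because $M_0$ is simply connected. By the theorem of Gromoll--Grove and Wilking, they are great spheres.

Fix $p\in M_0$, and put $\psi=\cos^2\dist_{M_0}(p,\cdot)$ and $\varphi=\psi\circ\pi_0$. Let $P_q$ be the orthogonal projection of $\nu_q$ onto the span of the great sphere $S_q\cap\pi_0^{-1}(p)$. The distance in $S_q$ from $y$ to this great sphere equals $\dist_{M_0}(p,\pi_0(y))$. Therefore
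\begin{equation}\label{eq:phi}
\varphi(y)=|P_qy|^2\qquad\text{for all }q\in M_1,\ y\in S_q .
\end{equation}
Since $\pi_0|_{S_q}$ is a surjective submersion, \eqref{eq:phi} shows that $\psi$ is smooth, and hence so is $\varphi$. Define
$$u=\cos^2r\cdot(\psi\circ\mathrm{pr})\ \text{ on }M\setminus M_1,\qquad u=0\ \text{ on }M_1 .$$
We claim that $u$ is a smooth idempotent solution.

\emph{Smoothness.} This is clear away from $M_1$. On the normal bundle of $M_1$, the function $w\mapsto|P_qw|^2=|w|^2\varphi(w/|w|)$ is smooth off the zero section and quadratic on each fibre. By polarisation it is smooth everywhere. So $u(\exp_qw)=(\sin|w|/|w|)^2\,|P_qw|^2$ is smooth for small $w$.

\emph{The equation.} On the cone over $M'$ use the coordinates $s=\rho\sin r$ and $t=\rho\cos r$. By \eqref{eq:split},
$$\widehat E=A_0+A_1,\qquad A_0=\xi_s^2+\frac{a_0}{s^2},\qquad A_1=\xi_t^2+\frac{a_1}{t^2},\qquad\{A_0,A_1\}=0 .$$
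Thus $\widehat X$ is the sum of the commuting fields $X_i=\frac12\{A_i,\cdot\}$. Let $U=\rho^2u=t^2\varphi$. As $d\varphi$ annihilates $D_0$, Lemma \ref{lem:limits}(1) gives $X_0U=0$. Hence $\widehat X^3U=X_1^3U$.

In coordinates on $N$ adapted to $\pi_1$, the function $a_1$ involves only the momenta along the fibres. So the flow of $X_1$ keeps $s$ and $q=\pi_1(y)$ fixed, and it moves $(t,y)$ along a geodesic of the cone over $S_q$. That is, the point $w=ty\in\nu_q$ moves along an affinely parametrised straight line. By \eqref{eq:phi}, $U=|P_qw|^2$ is a quadratic polynomial along such a line. So $X_1^3U=0$. By Lemma \ref{lem:cone} and the density of $M'$, we get $u\in\V_1(M)$.

\emph{Idempotence.} We have $A_0(dU)=0$ and $A_1(dU)=|2P_qw|^2=4U$. Hence $U\bullet U=4U$, which means $u*u=u$.

Finally, $u=1$ only at $p$. So $1-u$ is the required idempotent.
\end{proof}

\subsection{Commuting round metrics coincide}

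\begin{lem}\label{lem:round}
Let $\sigma$ and $\tilde\sigma$ be metrics on a manifold $\Sigma$, each isometric to the unit sphere of dimension $d\geq1$. If the dual forms $a,\tilde a$ on $T^*\Sigma$ satisfy $\{a,\tilde a\}=0$, then $\sigma=\tilde\sigma$.
\end{lem}

\begin{proof}
Let $Y$ and $\tilde Y$ generate the two geodesic flows on $T^*\Sigma$. Let $\lambda>0$ be the maximum or the minimum of $\tilde a$ on $\{a=1\}$. Since $Y\tilde a=0$, this value is attained along a whole orbit of $Y$. The function $\tilde a-\lambda a$ does not change sign on $T^*\Sigma$ and vanishes on that orbit. So its differential vanishes there, and $\tilde Y=\lambda Y$ along the orbit.

The orbit has least period $2\pi$ for $Y$, hence $2\pi/\lambda$ for $\tilde Y$. But every orbit of $\tilde Y$ in $\{\tilde a=\lambda\}$ has least period $2\pi/\sqrt\lambda$. Thus $\lambda=1$ for both extreme values, and $\tilde a=a$.
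\end{proof}

\subsection{Proof of Theorem \ref{thm:cross}}
Assume $M\ne S^n(1)$. By Lemma \ref{lem:point} we may take $M_0=\{p\}$. Lemma \ref{lem:d}, applied to this idempotent, gives $d\geq1$. Now $N$ is the unit sphere of $T_pM$, and $a_0$ is the dual of its round metric. By \eqref{eq:subm}, $\pi_1:N\to M_1$ is a Riemannian submersion, and its fibres are spheres of dimension $d\ge1$. So either $M_1$ is a point or $\pi_1$ is a Hopf fibration. In both cases each fibre $\Sigma$ is a great sphere of $N$.

Thus $\Sigma$ carries two unit round metrics: $\sigma$, induced from $N$, and $\tilde\sigma$, induced from the normal space of $M_1$. The geodesics of $\sigma$ are geodesics of $N$. So Lemma \ref{lem:limits}(1) and $\{a_0,a_1\}=0$ show that the dual form of $\tilde\sigma$ is invariant under the geodesic flow of $\sigma$. By Lemma \ref{lem:round}, $\sigma=\tilde\sigma$.

Writing $a_0=a^{\mathrm{hor}}+a^{\mathrm{ver}}$ for the splitting given by $\pi_1$, we have shown that $a_1=a^{\mathrm{ver}}$. Then \eqref{eq:split} becomes
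\begin{equation}\label{eq:dualmodel}
h_r=\frac{a^{\mathrm{hor}}+a^{\mathrm{ver}}}{\sin^2r}+\frac{a^{\mathrm{ver}}}{\cos^2r}=\frac{a^{\mathrm{hor}}}{\sin^2r}+\frac{a^{\mathrm{ver}}}{\sin^2r\cos^2r}.
\end{equation}
So on the dense set $M'$ the metric $g$ is the model metric \eqref{eq:model}. In particular, its curvature tensor is parallel on all of $M$. Being complete and simply connected, $M$ is a symmetric space. It is locally isometric to the simply connected model, hence isometric to it.\qed

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $g$ by $cg$, so that $c=1$.

We first show that the listed spaces have non-constant solutions. On $S^n(1)$, restrictions of quadratic forms are solutions by Lemma \ref{lem:cone}. In case (a), take the squared norm of the projection onto a proper non-zero $\Gamma$-invariant subspace.

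In case (b), the dual of \eqref{eq:model} is given by \eqref{eq:dualmodel}. For a Riemannian submersion with totally geodesic fibres, O'Neill's equations show that the vertical part of the velocity of a geodesic has constant length. So $\{a^{\mathrm{hor}}+a^{\mathrm{ver}},a^{\mathrm{ver}}\}=0$. By Lemma \ref{lem:form}, the smooth function $\sin^2\dist(p,\cdot)$ is a solution.

In case (c), the involution is induced by an antiunitary map $j$ of $\mathbb C^{m+1}$ with $j^2=-1$. Let $P$ be the orthogonal projection onto the complex plane spanned by a vector $z_0\neq0$ and $jz_0$. The function $|Pz|^2/|z|^2$ is invariant, and it is non-constant because $m\geq3$. It is a solution because geodesics of $\CP^m$ lift to great circles.

Conversely, suppose that a non-constant solution exists. By Theorem \ref{thm:pos}, $g$ is positive definite and complete under either hypothesis. By Theorem \ref{thm:cross}, $M=\widetilde M/\Gamma$, where $\widetilde M$ is one of the spaces listed there and $\Gamma$ is a finite group of isometries acting freely. Among $\CP^m$, $\HP^m$ ($m\geq2$) and $\OP^2$, the only non-trivial free isometric quotients are those in (c); see \cite[Chapter 9]{Wo}.

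It remains to consider $\widetilde M=S^n(1)$ and $\widetilde M=S^n(4)$. Let $\V'\subset\V_1(\widetilde M)$ be the span of $1$ and all the functions $\cos(2\dist(p,\cdot))$. We claim that $\V'=\V_1(\widetilde M)$. Let $u$ be a solution that is $L^2$-orthogonal to $\V'$, and let $\bar u$ be its average over the stabiliser of a point $p$. At $p$, the differential of $\bar u$ vanishes and its Hessian is a multiple of $g$. So $\bar u\in\V'$ by Lemma \ref{lem:jet}. Since $\V'$ is invariant under isometries, $\bar u$ is also orthogonal to $\V'$. Hence $u(p)=\bar u(p)=0$, which proves the claim.

The solutions on $S^n(1)$ are therefore the quadratic forms. The eigenspaces of a non-constant $\Gamma$-invariant one show that $\Gamma$ is reducible. The solutions on $S^n(4)$ are the affine functions. A non-constant $\Gamma$-invariant one has a unique maximum point, which $\Gamma$ fixes, so $\Gamma$ is trivial.
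\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kahler}]
The universal cover is a closed K\"ahler manifold, so its second Betti number is non-zero. In dimension at least $4$ this leaves only $\CP^m$. The quotients in (c) are not orientable, by Synge's theorem, so $M=\CP^m$. The holonomy group is $U(m)$, hence $J=\pm J_{\mathrm{standard}}$. Complex conjugation interchanges the two signs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ros}]
We recall Ros's argument. Let $f$ be a first eigenfunction and $K$ its Hessian. On each unit speed geodesic, Wirtinger's inequality gives $\int_0^{2\pi}(f'')^2\geq\int_0^{2\pi}(f')^2$, with equality only if $f'''+f'=0$. The means of $K(v,v)^2$ and $df(v)^2$ over the unit sphere of a tangent space are
$$\frac{2|K|^2+(\Delta f)^2}{n(n+2)}\qquad\text{and}\qquad\frac{|\nabla f|^2}n .$$
Moreover $\int_M(\Delta f)^2=\lambda_1\int_M|\nabla f|^2$, and Bochner's formula gives $\int_M|K|^2\leq(\lambda_1-\kappa)\int_M|\nabla f|^2$. Integrate over the unit tangent bundle $SM$ with the flow-invariant Liouville measure, normalised so that the fibres have mass one. We obtain
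$$0\leq\int_{SM}\big((X^2f)^2-(Xf)^2\big)\leq\frac{3\lambda_1-2\kappa-n-2}{n(n+2)}\int_M|\nabla f|^2 .$$
If equality holds in \eqref{eq:ros}, then Wirtinger's inequality is an equality on every geodesic, and $f$ solves \eqref{eq:sym} with $c=\frac14$. So $(M,\frac14g)$ is in the list of Theorem \ref{thm:main}. This proves the first assertion.

Under the additional hypothesis, all unit speed geodesics of $\frac14g$ have least period $\pi$. In case (c), the involution acts as the antipodal map on the projective line through $[z]$ and $[jz]$. This produces closed geodesics of length $\frac\pi2$, so (c) is excluded. In case (a), $\Gamma$ cannot be trivial, and any element other than $\pm1$ would rotate some great circle by an angle in $(0,\pi)$, producing a shorter closed geodesic. Hence $\Gamma=\{\pm1\}$. So $M$ is a real projective space or one of the spaces in (b).
\end{proof}

\end{document}
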